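\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=red,citecolor=blue}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Rigid components of adjoint divisors]{A short proof of the rigidity of the components of an adjoint divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime divisor is rigid when its current of integration is the only closed positive current in its class. Lazi\'c and Xie proved that, on a log resolution of a klt pair of Kodaira dimension zero, the components of the effective log canonical divisor are rigid, provided that good models exist in one dimension less. We give a short proof which (a) runs no Minimal Model Program, (b) uses neither the extension theorem of Demailly, Hacon and P\u{a}un nor its successors, and (c) needs only nonvanishing in one dimension less.
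\end{abstract}

\maketitle

\begingroup
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
\endgroup

\section{Introduction}

An effective $\R$-divisor on a compact complex manifold is \emph{rigid} if no closed positive current other than its current of integration lies in its cohomology class. Lazi\'c and Xie \cite{LX24} showed that pairs of Kodaira dimension zero supply many rigid prime divisors. Our aim is to simplify the proof of their theorem.

Let us recall the known proofs. In \cite{LX24}, the boundary is first made rational by means of two theorems on the existence of good models \cite{Laz24}. A study of currents with minimal singularities shows that a non-rigid component survives a Minimal Model Program (MMP), this MMP terminates by \cite{LT22}, and the plt extension theorem of \cite{DHP13} gives a contradiction on the minimal model. More recently, the preprints \cite{OAI26a,HJL26} have given proofs that good models exist in all dimensions. This removes the assumptions from the theorems below and yields the rigidity of the whole divisor, but by a longer road. Even for Kodaira dimension zero, and with the lower dimensions granted, the argument in \cite{HJL26} runs an MMP, glues sections on the reduced boundary, and extends them by the dlt extension theorem of \cite{CP26}.

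Here we stay on a log resolution. Apart from standard facts on currents and resolutions, we use two tools: the classical Ohsawa--Takegoshi theorem for smooth metrics, and the Hacon--M\textsuperscript{c}Kernan lifting theorem for adjoint divisors \emph{with an ample part}, which is a consequence of the Kawamata--Viehweg vanishing. Both already lie beneath the results quoted in \cite{LX24}.

Our main result is \cite[Theorem 1.1]{LX24}, with the existence of good models in dimension $n-1$ replaced by one of its consequences.

\begin{thm}\label{thm:klt}
Suppose that nonvanishing holds in dimension $n-1$.

Consider an $n$-dimensional projective klt pair $(X,\Delta)$ with $\kappa_\iota(X,K_X+\Delta)=0$, the unique effective $\R$-divisor $D\sim_\R K_X+\Delta$, and a log resolution $f\colon Y\to X$ of $(X,\Delta+D)$. If a desingularisation $\pi\colon Z\to X$ factors through $f$, then all components of $\pi^*D$ are rigid.
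\end{thm}

The log canonical version \cite[Theorem 1.2]{LX24} follows by the reduction given in that paper. We include it for completeness; this reduction quotes an MMP result from \cite{Laz23}, and we do not claim to simplify it.

\begin{thm}\label{thm:lc}
Suppose that nonvanishing holds in dimension $n$, and that good models exist for projective log canonical pairs of dimension $n-1$.

Then the conclusion of Theorem \ref{thm:klt} holds for log canonical pairs $(X,\Delta)$.
\end{thm}

The class of a non-rigid prime divisor contains a positive current whose generic Lelong number along that divisor is zero. Theorem \ref{thm:klt} therefore comes down to the next statement, in which nothing is assumed to be nef.

\begin{thm}\label{thm:moves}
Suppose that nonvanishing holds in dimension $n-1$.

Let $(X,S+B)$ be an $n$-dimensional projective log smooth pair, where $S$ is a prime divisor and $B\geq0$ is a $\Q$-divisor with $\lfloor B\rfloor=0$ and $S\not\subseteq\Supp B$. Let $D\sim_\Q K_X+S+B$ be an effective $\Q$-divisor with $S\subseteq\Supp D$. If the class of $D$ contains a closed positive current $T$ with $\nu(T,S)=0$, then $\kappa(X,D)\geq1$.
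\end{thm}

To prove it, we use nonvanishing to find an effective divisor $G\sim_\R D|_S$ whose small ample perturbations lift to $X$. Among all lifts of a given section we take one which minimises
$$\int_X\big(|U|^2+|s_D|^{2m}\big)^{(1-\delta)/m}\,dV.$$
One application of the Ohsawa--Takegoshi theorem bounds this minimum independently of the perturbation. In the limit we get a metric on $D$, and a second application produces a section of a multiple of $D$ which does not vanish on $S$.

Several of the ideas are borrowed. Making a non-rigid component the reduced boundary of a plt pair is from \cite{LX24}. The plan of removing an ample twist by a uniform bound, and the choice of metrics in Lemma \ref{lem:L2}, come from \cite{DHP13}, whose Theorem 1.7 also allows non-nef divisors; see \cite{CC22} for another treatment. Using a section as its own weight to get $L^{2/m}$ bounds is from \cite{BP10}, and extremal sections are central in \cite{OAI26b,CP26}. Lowering the boundary on $S$ and then using Diophantine approximation follows \cite{HM10,Pau12,CL12}. What we add is the functional above, which replaces the iterative construction of metrics in \cite{DHP13} by a few lines, and the observation that the limit $G$ may be irrational, so that no minimal model is needed to produce it.

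\section{Preliminaries}

All varieties are complex. We take $n\geq2$, since the theorems are trivial for curves. For a $\Q$-divisor $M$, the set of effective $\Q$-divisors $\Q$-linearly equivalent to $M$ is $|M|_\Q$. The coefficientwise minimum of two divisors is written $M\wedge M'$. We identify a divisor with its current of integration, and we set $dd^c=\frac{i}{2\pi}\partial\overline\partial$.

\subsection{Pairs}

We follow \cite{KM98}, with real coefficients allowed in boundaries. \emph{Nonvanishing in dimension $d$} is the statement that, for a $d$-dimensional projective klt pair $(V,\Delta_V)$ with $K_V+\Delta_V$ pseudoeffective, $K_V+\Delta_V$ is $\R$-linearly equivalent to an effective $\R$-divisor. It holds if good models exist in dimension $d$.

The condition $\kappa_\iota(X,K_X+\Delta)=0$ says that there is exactly one effective $\R$-divisor $D\sim_\R K_X+\Delta$. This uniqueness persists if we pull $D$ back by a birational morphism and add an effective exceptional divisor. It forces every rational function $h$ with poles only along $\Supp D$ to be constant, because $D+t\ddiv(h)\geq0$ for small $t>0$.

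\subsection{Plurisubharmonic functions}

Our reference is \cite{Dem12}. For a smooth closed real $(1,1)$-form $\theta$, a quasi-psh function $\varphi$ is \emph{$\theta$-psh} if $\theta+dd^c\varphi\geq0$. We write $\nu(T,x)$ for the Lelong number of a closed positive current $T$ at $x$, and $\nu(T,S)$ for its value at a very general point of a prime divisor $S$. We need three standard facts.

\begin{enumerate}
\item[(P1)] On a compact K\"ahler manifold, the $\theta$-psh functions with supremum $0$ form a compact subset of $L^1$. In particular, the supremum of a $\theta$-psh function exceeds its mean value by at most a fixed constant \cite{GZ05}.
\item[(P2)] On a Stein manifold, every psh function is the limit of a decreasing sequence of smooth psh functions \cite[Theorem 5.5]{FN80}.
\item[(P3)] On a projective manifold, every sufficiently ample divisor $A$ has the following property: if the class of an integral divisor $M$ contains a closed positive current $T$ with $\nu(T,x)=0$, then $x$ is not a base point of $|M+A|$. Indeed, $\OO(M+A)\otimes\mathcal J(T)$ is globally generated by \cite[Proposition 1]{Siu98}, and the multiplier ideal $\mathcal J(T)$ is trivial at $x$ by Skoda's lemma.
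\end{enumerate}

\subsection{Rigid divisors}

The following well-known facts are all we need about rigidity.

\begin{lem}\label{lem:rigid}
Let $S$ be a prime divisor on a projective manifold $X$.
\begin{enumerate}[\normalfont (a)]
\item If $S$ is not rigid, then its class contains a closed positive current $T$ with $\nu(T,S)=0$.
\item If $S$ is rigid and $g\colon Z\to X$ is a bimeromorphic morphism from a compact manifold, then every component of $g^*S$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $T'\neq S$ be a closed positive current in the class of $S$, and set $c:=\nu(T',S)$. The current $T'-cS$ is positive by \cite{Siu74} and lies in the class of $(1-c)S$. Computing its mass against a K\"ahler form shows that $c\leq1$, and that $c=1$ would give $T'=S$. So we can take $T:=(T'-cS)/(1-c)$.

(b) Write $g^*S=c\Gamma+\Gamma'$ with $\Gamma$ prime, $c>0$ and $\Gamma'\geq0$, and let $T$ be a closed positive current in the class of $\Gamma$. Write $S=\theta+dd^c\sigma$ with $\theta$ smooth. Then $cT+\Gamma'=g^*\theta+dd^c\varphi$ for a quasi-psh function $\varphi$. Over the open set where $g$ is an isomorphism, $\varphi$ is a $\theta$-psh function which is bounded from above, so it extends to a $\theta$-psh function on $X$. As $S$ is rigid, this extension differs from $\sigma$ by a constant. Hence $cT+\Gamma'=g^*S$, that is, $T=\Gamma$.
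\end{proof}

\subsection{Diophantine approximation}

\begin{lem}\label{lem:dioph}
On a projective manifold, let $M$ be a $\Q$-divisor and let $G\sim_\R M$ be an $\R$-divisor. Then for a sequence of integers $m\to\infty$, all divisible by any prescribed integer, there are integral divisors $G_m\sim mM$ supported on $\Supp G$ such that $G_m-mG\to0$ coefficientwise.
\end{lem}

\begin{proof}
Write $G=M+\sum r_i\ddiv(h_i)$. The condition that $M+\sum x_i\ddiv(h_i)$ be supported on $\Supp G$ is a system of linear equations in the $x_i$ with rational coefficients. Hence $G=G^0+\sum t_jP_j$, where $G^0\sim_\Q M$ is a $\Q$-divisor, the $P_j$ are principal, all these divisors are supported on $\Supp G$, and $t_j\in\R$. Fix a multiple $q$ of the prescribed integer such that $qG^0$ and $qM$ are integral and linearly equivalent. Dirichlet's theorem gives multiples $m\to\infty$ of $q$ and integers $n_{j,m}$ with $n_{j,m}-mt_j\to0$. Set $G_m:=mG^0+\sum n_{j,m}P_j$.
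\end{proof}

\subsection{Extension of sections}

The first tool is the Ohsawa--Takegoshi theorem, in the form of \cite[Theorem 4.1]{Dem00} for a hypersurface and $\alpha=1$.

\begin{thm}\label{thm:OT}
Let $\Omega$ be a Stein manifold with a K\"ahler form, let $S\subseteq\Omega$ be a smooth hypersurface with canonical section $s$, and let $F$ be a line bundle. Let $h_S$ and $h_F$ be smooth metrics on $\OO(S)$ and $F$ such that
$$\Theta(h_F)\geq0,\qquad\Theta(h_F)\geq\Theta(h_S),\qquad|s|^2\leq e^{-2},$$
where $\Theta$ denotes the curvature form. Then each holomorphic section $u$ of $(K_\Omega+S+F)|_S$ for which the right hand side below is finite extends to a holomorphic section $U$ on $\Omega$ with
$$\int_\Omega\frac{|U|^2}{|s|^2(\log|s|^2)^2}\,dV\leq C_0\int_S\frac{|u|^2}{|ds|^2}\,dV_S,$$
where $C_0$ is an absolute constant.
\end{thm}

The second is the lifting theorem of \cite{HM10}.

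\begin{thm}\label{thm:HM}
Let $(X,S+B)$ be a projective log smooth pair, where $S$ is a prime divisor and $B\geq0$ is a $\Q$-divisor such that $\lfloor B\rfloor=0$, $S\not\subseteq\Supp B$ and $(S,B|_S)$ is canonical. Let $A$ be an ample $\Q$-divisor and set $M:=K_X+S+B+A$. Suppose that $Q\in|M|_\Q$ does not contain $S$, and that $G\sim_\Q M|_S$ is a $\Q$-divisor with $G\geq B|_S\wedge Q|_S$. Then $G=R|_S$ for some $R\in|M|_\Q$ which does not contain $S$.
\end{thm}

This is the case $C=B|_S-B|_S\wedge Q|_S$ of \cite[Theorem 3.4]{CL12}, with $m$ sufficiently divisible. The hypothesis on fixed parts made there holds because $qmQ+|qA|\subseteq|qm(M+\frac1mA)|$.

\section{Removing the ample twist}

This section contains the analytic part of the argument, which is unconditional.

\begin{prop}\label{pro:limit}
Let $S$ be a smooth prime divisor on a projective manifold $X$, and let $B\geq0$ be a $\Q$-divisor such that $S\not\subseteq\Supp B$ and $(S,B|_S)$ is klt. Let $D\sim_\Q K_X+S+B$ be an effective $\Q$-divisor with $S\subseteq\Supp D$, and let $A$ be an ample divisor.

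Suppose that there are positive rational numbers $\varepsilon_k\to0$ and divisors $R_k\in|D+\varepsilon_kA|_\Q$ not containing $S$, such that the currents $R_k|_S$ converge to an effective $\R$-divisor $G\sim_\R D|_S$. Then $\kappa(X,D)\geq1$.
\end{prop}

We first fix notation. Write $D=aS+E$, where $a>0$ and $S\not\subseteq\Supp E$. For a small rational $\eta>0$, add $\eta E$ to $B$, $D$ and $R_k$, and add $\eta E|_S$ to $G$. This changes neither the hypotheses nor $\kappa(X,D)$. So we may assume that $\Supp E\subseteq\Supp B$, and we fix $0<\delta<1$ with
$$\delta D\leq S+B.$$

For each component $P$ of $S+B$ fix a smooth metric on $\OO_X(P)$ for which the canonical section satisfies $|s_P|\leq1$, and for $M=\sum m_PP$ set $|s_M|:=\prod|s_P|^{m_P}$. Let $\theta$ be the resulting curvature form of $D$, so that $\theta+dd^c\log|s_D|^2=D$. Give $K_X$ the metric induced by $K_X\sim_\Q D-S-B$, and give $A$ a metric whose curvature is a K\"ahler form $\omega$. Norms without subscripts refer to these fixed metrics, and volume forms to $\omega$. Since $(S,B|_S)$ is klt, the measure
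$$d\mu:=|s_B|^{-2}\,dV_S$$
on $S$ has finite mass.

\begin{lem}\label{lem:L2}
There is a constant $C$ with the following property. Let $m\geq1+1/a$ be an integer and let $\varepsilon\geq0$, with $mD$ and $m\varepsilon$ integral. Let $\varphi\geq\log|s_D|^2$ be a $(\theta+\varepsilon\omega)$-psh function on $X$. Then each $u\in H^0\big(S,m(D+\varepsilon A)|_S\big)$ for which the right hand side below is finite extends to $U\in H^0\big(X,m(D+\varepsilon A)\big)$ with
\begin{equation}\label{eq:L2}
\int_X|U|^2e^{-(m-1+\delta)\varphi}\,dV\leq C\int_S|u|^2e^{-(m-1)\varphi}\,d\mu.
\end{equation}
\end{lem}

\begin{proof}
Choose an affine open set $\Omega\subseteq X\setminus\Supp B$ which meets $S$ and on which $\OO_X(S)$ and $\OO_X(A)$ are trivial.

We first work on $\Omega$ alone, and suppose that $\varphi$ is smooth there. Set
$$\gamma:=\theta+\varepsilon\omega+dd^c\varphi\geq0,\qquad w:=\varphi-\log|s_D|^2\geq0,$$
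and $F:=m(D+\varepsilon A)-K_X-S\sim_\Q(m-1)D+B+m\varepsilon A$. Multiply the fixed metrics on $F$ and $\OO_X(S)$ by
$$e^{-(m-1)\varphi}|s_B|^{-2}\qquad\text{and}\qquad e^{-2}\big(|s_E|^2e^{-\varphi}\big)^{1/a},$$
respectively. The resulting metrics $h_F$ and $h_S$ are smooth on $\Omega$, and
$$\Theta(h_F)=(m-1)\gamma+\varepsilon\omega,\qquad\Theta(h_S)=\tfrac1a(\gamma-\varepsilon\omega),\qquad|s_S|^2_{h_S}=e^{-2-w/a}.$$
As $m-1\geq1/a$, Theorem \ref{thm:OT} applies. The metric $h_S$ cancels in the quotients $|U|^2/|s|^2$ and $|u|^2/|ds|^2$, so we obtain an extension $U$ on $\Omega$ with
$$\int_\Omega\frac{|U|^2e^{-(m-1)\varphi}}{|s_{S+B}|^2(2+w/a)^2}\,dV\leq C_1\int_{S\cap\Omega}|u|^2e^{-(m-1)\varphi}\,d\mu.$$
Here $C_1$ depends only on $\min_S|ds_S|$ and on the ratio of the fixed metric on $K_X$ to the one induced by $\omega$. For a constant $C_2$ depending only on $a$ and $\delta$, we have on $\Omega\setminus S$
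$$|s_{S+B}|^2(2+w/a)^2\leq C_2|s_D|^{2\delta}e^{\delta w}=C_2e^{\delta\varphi}.$$
This gives \eqref{eq:L2} on $\Omega$, with $C:=C_1C_2$.

Now let $\varphi$ be arbitrary. The form $\theta+\varepsilon\omega$ has a potential on $\Omega$, so by (P2) there are smooth $(\theta+\varepsilon\omega)$-psh functions $\varphi_j$ on $\Omega$ decreasing to $\varphi$. The first part gives extensions $U_j$ for which $\int_\Omega|U_j|^2e^{-(m-1+\delta)\varphi_j}dV$ is at most the right hand side of \eqref{eq:L2}. As $\varphi_j\leq\varphi_1$, a subsequence of the $U_j$ converges locally uniformly to an extension $U$, which satisfies \eqref{eq:L2} by Fatou's lemma. Since $\varphi$ is bounded from above on $X$, the section $U$ is square integrable, and hence extends holomorphically to $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:limit}]
\emph{Step 1.}
In this step we fix $k$ and replace $R_k$ by an extremal lift of $R_k|_S$.

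Choose a sufficiently divisible $m\geq1+1/a$, and a section $u$ of $m(D+\varepsilon_kA)|_S$ with divisor $mR_k|_S$ and $\sup_S|u|=1$. The extensions of $u$ to $X$ form a finite dimensional affine space, which is nonempty thanks to $R_k$. Set $p:=(1-\delta)/m$. The function
$$J(U):=\int_X\big(|U|^2+|s_D|^{2m}\big)^p\,dV$$
on this space is continuous and tends to infinity with $U$, so it attains its minimum at some $U$. Set
$$W:=|U|^2+|s_D|^{2m}\qquad\text{and}\qquad\varphi_k:=\tfrac1m\log W.$$
Then $\varphi_k$ is $(\theta+\varepsilon_k\omega)$-psh, $\varphi_k\geq\log|s_D|^2$, and $\varphi_k|_S=\frac1m\log|u|^2$. Lemma \ref{lem:L2} with the weight $\varphi_k$ gives another extension $U'$ of $u$ with
$$\int_X|U'|^2\,W^{p-1}\,dV\leq C\int_S|u|^{2/m}\,d\mu\leq C\mu(S).$$
Put $W':=|U'|^2+|s_D|^{2m}$. The minimality of $J(U)$ and the concavity of $t\mapsto t^p$ yield
$$0\leq J(U')-J(U)\leq p\int_X(W'-W)\,W^{p-1}\,dV.$$
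Since $|s_D|^{2m}W^{p-1}\leq|s_D|^{2mp}\leq1$, we conclude that
\begin{equation}\label{eq:bound}
\int_Xe^{(1-\delta)\varphi_k}\,dV=\int_XW^p\,dV\leq\int_XW'\,W^{p-1}\,dV\leq C\mu(S)+\int_XdV.
\end{equation}
The right hand side does not depend on $k$.

\medskip

\emph{Step 2.}
In this step we let $k\to\infty$.

By \eqref{eq:bound}, Jensen's inequality and (P1), the functions $\varphi_k$ are uniformly bounded from above. Hence
$$\varphi:=\lim_{j\to\infty}\Big(\sup_{k\geq j}\varphi_k\Big)^*$$
is a $\theta$-psh function with $\varphi\geq\limsup\varphi_k\geq\log|s_D|^2$ at every point; the star denotes the upper semicontinuous regularisation. On $S$ we have
$$\sup_S\varphi_k=0\qquad\text{and}\qquad(\theta+\varepsilon_k\omega)|_S+dd^c(\varphi_k|_S)=R_k|_S.$$
By (P1), a subsequence of the $\varphi_k|_S$ converges in $L^1(S)$ and almost everywhere to a function $\psi$. Then $\theta|_S+dd^c\psi=G$, and $\varphi|_S\geq\psi$ almost everywhere on $S$.

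\medskip

\emph{Step 3.}
Since $G$ is effective, Lemma \ref{lem:dioph} gives an integer $m\geq1+1/a$ with $mD$ integral, and a nonzero section $u$ of $mD|_S$ whose divisor $G_m$ satisfies $G_m\geq(m-1)G$. Then
$$\theta|_S+dd^c\big(\log|u|^2-(m-1)\psi\big)=G_m-(m-1)G\geq0,$$
so the function in brackets is essentially bounded from above. Therefore
$$\int_S|u|^2e^{-(m-1)\varphi}\,d\mu\leq\int_S|u|^2e^{-(m-1)\psi}\,d\mu<\infty,$$
and $u$ extends to $X$ by Lemma \ref{lem:L2} with $\varepsilon=0$. This extension does not vanish identically on $S$, whereas the canonical section of $\OO_X(mD)$ does. Hence $h^0(X,mD)\geq2$.
\end{proof}

\section{Proofs of the main results}

It remains to construct the divisors $R_k$ and $G$, and to draw the consequences.

\begin{proof}[Proof of Theorem \ref{thm:moves}]
\emph{Step 1.}
By \cite[Lemma 2.2]{CL12}, a variant of \cite[Proposition 2.36]{KM98}, there is a log resolution $g\colon X'\to X$ with
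$$K_{X'}+S'+B'=g^*(K_X+S+B)+E',$$
where $S'$ is the strict transform of $S$, the $\Q$-divisors $B',E'\geq0$ have no common components, $E'$ is exceptional, and the components of $B'$ are pairwise disjoint. Passing to $(X',S'+B')$, $g^*D+E'$ and $g^*T+E'$ preserves the hypotheses and the Iitaka dimension. So we may assume that $(S,B|_S)$ is canonical.

\medskip

\emph{Step 2.}
In this step we construct $G$.

Fix $A$ as in (P3), so ample that $A|_S$ is linearly equivalent to an integral divisor $H\geq0$ containing every component of $B|_S$. Applying (P3) to $lD$ and $lT$, for all $l>0$ with $lD$ integral, we get divisors $Q_l\in|D+\frac1lA|_\Q$ which do not contain $S$. After passing to a subsequence, the divisors
$$\Xi_l:=B|_S\wedge Q_l|_S$$
converge to an $\R$-divisor $\Xi$ with $0\leq\Xi\leq B|_S$. The pair $(S,B|_S-\Xi)$ is klt. Moreover, $K_S+B|_S-\Xi$ is pseudoeffective, since its class is the limit of the classes of the effective divisors $Q_l|_S-\Xi_l$. By nonvanishing it is $\R$-linearly equivalent to an effective $\R$-divisor. Adding $\Xi$ to the latter, we obtain
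$$G\sim_\R D|_S\qquad\text{with}\qquad G\geq\Xi.$$

\medskip

\emph{Step 3.}
In this step we lift perturbations of $G$.

Fix a rational number $\varepsilon>0$. By Lemma \ref{lem:dioph} there is an effective $\Q$-divisor $G'\sim_\Q D|_S$, supported on $\Supp G$, whose coefficients differ from those of $G$ by less than $\varepsilon$. Along each component of $B|_S$, the coefficient of $G'+\varepsilon H$ is strictly greater than that of $\Xi$. Hence $G'+\varepsilon H\geq\Xi_l$ for some $l>1/\varepsilon$. Adding to $Q_l$ a general member of $|(\varepsilon-\frac1l)A|_\Q$, we obtain $Q\in|D+\varepsilon A|_\Q$ with $B|_S\wedge Q|_S=\Xi_l$. By Theorem \ref{thm:HM} there is
$$R_\varepsilon\in|D+\varepsilon A|_\Q\qquad\text{with}\qquad R_\varepsilon|_S=G'+\varepsilon H.$$
These restrictions converge to $G$ as $\varepsilon\to0$, so $\kappa(X,D)\geq1$ by Proposition \ref{pro:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
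\emph{Step 1.}
Write $K_Y+\Delta_Y=f^*(K_X+\Delta)+E$, where $\Delta_Y,E\geq0$ have no common components and $E$ is exceptional. By Lemma \ref{lem:rigid}(b) it is enough to prove that the components of $f^*D+E$ are rigid. We replace $(X,\Delta,D)$ by $(Y,\Delta_Y,f^*D+E)$. Thus $(X,\Delta+D)$ is log smooth, and we must show that each component $S$ of $D$ is rigid.

\medskip

\emph{Step 2.}
Lemma \ref{lem:dioph}, applied to $D-\Delta\sim_\R K_X$, gives a $\Q$-divisor $N\sim_\Q K_X$ with the same support as $D-\Delta$, whose coefficients exceed $-1$ and have the same signs as those of $D-\Delta$. Write $N+S=L-B$, where $L,B\geq0$ have no common components. Then $(X,S+B)$ is log smooth, and
$$K_X+S+B\sim_\Q L,\qquad\lfloor B\rfloor=0,\qquad S\subseteq\Supp L\subseteq\Supp D.$$
Let $a>0$ be the coefficient of $S$ in $L$. If $S$ is not rigid, take $T$ as in Lemma \ref{lem:rigid}(a). The positive current $aT+(L-aS)$ lies in the class of $L$ and has generic Lelong number zero along $S$, so $\kappa(X,L)\geq1$ by Theorem \ref{thm:moves}. This gives a nonconstant rational function with poles only along $\Supp D$, contrary to $\kappa_\iota(X,K_X+\Delta)=0$.
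\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
We follow \cite{LX24}. By Step 1 of the previous proof, we may assume that $(X,\Delta+D)$ is log smooth, and we must show that each component $S$ of $D$ is rigid.

Suppose first that $K_X+\Delta-\varepsilon\lfloor\Delta\rfloor$ is pseudoeffective for some $0<\varepsilon<1$. By nonvanishing it is $\R$-linearly equivalent to some $D'\geq0$, and the uniqueness of $D$ gives $D=D'+\varepsilon\lfloor\Delta\rfloor$. Then $D-\frac\varepsilon2\lfloor\Delta\rfloor$ is effective, has the same support as $D$, and is the only effective representative of the adjoint divisor of the klt pair $(X,\Delta-\frac\varepsilon2\lfloor\Delta\rfloor)$. So Theorem \ref{thm:klt} applies.

Otherwise we use \cite[Theorem 3.1(a)]{Laz23}: if good models exist in dimension $n-1$, then an $n$-dimensional projective $\Q$-factorial dlt pair $(X,\Delta)$ has a good model whenever $K_X+\Delta$ is pseudoeffective and $K_X+\Delta-\varepsilon\lfloor\Delta\rfloor$ is pseudoeffective for no $\varepsilon>0$. Let $(X',\Delta')$ be such a model, and let $p\colon V\to X$ and $q\colon V\to X'$ be a common resolution. Then $p^*D\sim_\R q^*(K_{X'}+\Delta')+E$ for a $q$-exceptional $E\geq0$. By the uniqueness of $p^*D$, the semiample divisor $K_{X'}+\Delta'$ is $\R$-linearly trivial and $p^*D=E$. Thus $p^*S$ is $q$-exceptional.

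Let $X^\circ\subseteq X'$ be the open set over which $q$ is an isomorphism. If $S+dd^cv$ is a positive current, then $v\circ p$ defines a psh function on $X^\circ$. The complement of $X^\circ$ has codimension at least $2$, so any two points of $X^\circ$ lie on a connected complete curve in $X^\circ$. Hence $v$ is constant, and $S$ is rigid.
\end{proof}

\begin{thebibliography}{OAI26b}

\bibitem[BP10]{BP10}
B.~Berndtsson and M.~P\u{a}un, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.

\bibitem[CC22]{CC22}
T.~O.~M. Chan and Y.-J. Choi, \emph{Extension with log-canonical measures and an improvement to the plt extension of Demailly--Hacon--P\u{a}un}, Math. Ann. \textbf{383} (2022), 943--997.

\bibitem[CL12]{CL12}
P.~Cascini and V.~Lazi\'c, \emph{New outlook on the Minimal Model Program, I}, Duke Math. J. \textbf{161} (2012), 2415--2467.

\bibitem[CP26]{CP26}
J.~Cao and M.~P\u{a}un, \emph{Human variations on AI mathematics}, arXiv:2611.03225.

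\bibitem[Dem00]{Dem00}
J.-P. Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Complex analysis and geometry (Paris, 1997), Progr. Math., vol. 188, Birkh\"auser, 2000, pp.~47--82.

\bibitem[Dem12]{Dem12}
J.-P. Demailly, \emph{Analytic methods in algebraic geometry}, Surveys of Modern Mathematics, vol.~1, International Press, 2012.

\bibitem[DHP13]{DHP13}
J.-P. Demailly, C.~D. Hacon, and M.~P\u{a}un, \emph{Extension theorems, non-vanishing and the existence of good minimal models}, Acta Math. \textbf{210} (2013), 203--259.

\bibitem[FN80]{FN80}
J.~E. Forn{\ae}ss and R.~Narasimhan, \emph{The Levi problem on complex spaces with singularities}, Math. Ann. \textbf{248} (1980), 47--72.

\bibitem[GZ05]{GZ05}
V.~Guedj and A.~Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. \textbf{15} (2005), 607--639.

\bibitem[HJL26]{HJL26}
Z.~Hu, Y.~Ji, and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

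\bibitem[HM10]{HM10}
C.~D. Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type. II}, J. Amer. Math. Soc. \textbf{23} (2010), 469--490.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem[Laz23]{Laz23}
V.~Lazi\'c, \emph{Abundance for uniruled pairs which are not rationally connected}, Enseign. Math., published online 2023; arXiv:1908.06945.

\bibitem[Laz24]{Laz24}
V.~Lazi\'c, \emph{A few remarks on effectivity and good minimal models}, preprint, 2024.

\bibitem[LT22]{LT22}
V.~Lazi\'c and N.~Tsakanikas, \emph{On the existence of minimal models for log canonical pairs}, Publ. Res. Inst. Math. Sci. \textbf{58} (2022), 311--339.

\bibitem[LX24]{LX24}
V.~Lazi\'c and Z.~Xie, \emph{Rigid currents in birational geometry}, arXiv:2402.05807.

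\bibitem[OAI26a]{OAI26a}
OpenAI, \emph{Log abundance in characteristic zero}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b}
OpenAI, \emph{Minimal metrics and interior injectivity for nef adjoints}, preprint, 2026.

\bibitem[P\u{a}u12]{Pau12}
M.~P\u{a}un, \emph{Relative critical exponents, non-vanishing and metrics with minimal singularities}, Invent. Math. \textbf{187} (2012), 195--258.

\bibitem[Siu74]{Siu74}
Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem[Siu98]{Siu98}
Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\end{thebibliography}

\end{document}
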